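\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{Minimal $Z'$ models with a non-Abelian origin: \\ universal couplings from the GUT scale to the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
We determine which couplings of a minimal $Z'$ are compatible with a non-Abelian embedding, without choosing the unified group. For any anomaly-free compact gauge algebra acting faithfully on any number of standard families, we prove that each embedded combination of hypercharge and $B-L$ obeys the same matching condition. With a desert below the embedding scale, and up to heavy thresholds, all semisimple completions put the two $Z'$ couplings on one parameter-free hyperbola, while vacuum stability and perturbativity only restrict them to a two-dimensional region. Partial embeddings allow exactly three further cases. For semisimple completions the bound $g_1'\gtrsim0.35$ survives the addition of vector-like copies of quarks and leptons. We derive the consequences for the scalar potential and for the di-lepton and heavy neutrino signals at the Large Hadron Collider.
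}
\maketitle

\section{Introduction}
\label{intro}
Minimal $Z'$ models extend the Standard Model (SM) gauge algebra to $\mathfrak h=su(3)\oplus su(2)\oplus u(1)_Y\oplus u(1)_X$, with $X\equiv B-L$. Each family consists of the left-handed fields $q,u^c,d^c,l,e^c,\nu^c$. In the notation of \cite{source}, the Abelian part of the covariant derivative is $ig_1YB_\mu+i(\tilde gY+g_1'X)B'_\mu$. The scalars are the doublet $H$ and a SM singlet $\chi$ with $X=2$, with quartic potential $\lambda_1|H|^4+\lambda_2|\chi|^4+\lambda_3|H|^2|\chi|^2$ and mixing angle $\alpha$. The expectation value $\langle\chi\rangle=x/\sqrt2$ gives $M_{Z'}\simeq2g_1'x$ and heavy neutrino masses $m_{\nu_h}=\sqrt2\,xY_N$.

In \cite{source,long} the compatibility of these models with a Grand Unified Theory (GUT) was tested by requiring a stable vacuum and perturbative couplings up to the GUT scale. This selects two-dimensional regions of the $(\tilde g,g_1')$ plane, but does not tell whether a given point can be embedded. The GUT-favoured band of \cite{SVZ} is also two-dimensional, as the $Z'$ coupling at $10^{16}$ GeV is scanned over an assumed range. Sharper predictions exist for chosen groups and breaking chains, see for instance \cite{Rizzo,KKM}, and the hypercharge admixture in the $Z'$ charge was proposed as a test of unification in \cite{Barr}. On the algebraic side, the 340 semisimple extensions of the SM with three families have been listed by computer \cite{AGT}, and the Abelian charges that fit in them are known \cite{Flat}. These two works treat charges rather than couplings, and exclude completions with Abelian factors.

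Here we find the constraints on the couplings for all completions at once, for any number of families and with Abelian factors allowed. In the semisimple case the result is, at one loop and at $\mu=M_{Z'}$,
\begin{equation}
g_1^2+\tilde g^2+\frac{23}{11}\,\tilde g\,g_1'+\frac{4}{33}\,\frac{g_1^2}{g_3^2}\,g_1'^2=0 ,
\label{hyp}
\end{equation}
whatever the group, its independent gauge couplings and its breaking scale $\Lambda$. For the Pati--Salam group \cite{PS} the matching conditions behind eq.~(\ref{hyp}) are standard. What is new, to our knowledge, is that no other semisimple group can alter them, together with the classification of partial embeddings and the extension to vector-like matter. The result covers family-dependent products such as $so(10)^3$. It also covers algebras such as $su(4)\oplus sp(6)\oplus so(6)$, which do not contain the family-universal Pati--Salam algebra \cite{AGT}. As in \cite{source}, only the minimal fields are assumed to be present below $\Lambda$.

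\section{Constraints from a non-Abelian embedding}
\label{sec-1}
Let $V$ be the space of $n$ families. A \emph{completion} is a compact Lie algebra $\mathfrak g\supset\mathfrak h$ acting faithfully and unitarily on $V$ without anomalies: ${\rm Tr}_V\,\xi\{\zeta,\zeta'\}=0$ for all $\xi,\zeta,\zeta'\in\mathfrak g$. Its scalars are arbitrary. Further heavy fermions are allowed if they form a separate anomaly-free representation of $\mathfrak g$.

We write $\mathfrak g=\mathfrak g_0\oplus\bigoplus_{i\ge1}\mathfrak g_i$, where $\mathfrak g_0$ is the centre and the $\mathfrak g_i$ are simple, and correspondingly $\xi=\xi^0+\sum_i\xi^i$. A generator is \emph{embedded} if $\xi^0=0$. It is then traceless on every irreducible component of $V$.

With the couplings absorbed in the gauge fields, the kinetic term is $-\frac14\kappa(F_{\mu\nu},F^{\mu\nu})$, where $\kappa$ is an invariant symmetric form. Hence $\kappa=\kappa^0+\sum_i\kappa^i$, with $\kappa^0$ a form on the centre and $\kappa^i(\xi,\zeta)\propto{\rm Tr}\,\xi^i\zeta^i$ in any non-trivial representation of $\mathfrak g_i$. Tree-level matching restricts $\kappa$ to $\mathfrak h$, where \cite{SVZ}
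\begin{equation}
\kappa(Y,Y)=\frac1{g_1^2},\qquad \kappa(Y,X)=\frac{\rho}{g_1^2},\qquad \kappa(X,X)=\frac{\rho^2+w}{g_1^2},\qquad \kappa(T_c,T_c)=\frac1{g_3^2}.
\label{dict}
\end{equation}
Here $\rho\equiv-\tilde g/g_1'$, $w\equiv g_1^2/g_1'^2$, and $T_c$ is a normalised colour generator. We also use $R=Y-X/2$ and the flipped hypercharge $Y'=X-Y$.

\medskip\noindent\textbf{Theorem 1.} \emph{If $Q=pR+sX/2\neq0$ is embedded in a completion, then}
\begin{equation}
\kappa(Q,X)=\frac{4s}{3}\,\kappa(T_c,T_c).
\label{rule}
\end{equation}
\emph{If moreover $Q$ is not proportional to $Y$, $R$ or $Y'$, then $X$ is embedded and eq.~(\ref{rule}) holds for all $p$ and $s$.}

\medskip
In a semisimple completion every $Q$ is embedded, so eq.~(\ref{rule}) gives two conditions.

For the proof we use the five-sign labelling of a family \cite{WZ}, without assuming any $so(10)$ symmetry. The Cartan subalgebra of $\mathfrak h$ has a basis $T_k=\sigma_k/2$, $k=1,\dots,5$, such that
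\begin{equation}
X=\tfrac23(T_1+T_2+T_3),\quad R=-\tfrac12(T_4+T_5),\quad T_c=\tfrac12(T_1-T_2),\quad T_L=\tfrac12(T_4-T_5),
\end{equation}
where $T_L$ is the weak isospin. On $V$ one has $\sigma_k^2=1$ and $\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5=1$. Weak doublets have $\sigma_4\sigma_5=-1$ and weak singlets have $\sigma_4\sigma_5=1$.

The Weyl group of $SU(3)\times SU(2)$ permutes $T_{1,2,3}$ and $T_{4,5}$. It acts by inner automorphisms, so it preserves each $\mathfrak g_i$ and each $\kappa^i$. With $\kappa_{kl}=\kappa(T_k,T_l)$ this gives
\begin{equation}
\kappa(Q,X)-\tfrac{4s}{3}\,\kappa(T_c,T_c)=2\,(s\kappa_{12}-p\kappa_{14}),
\label{cross}
\end{equation}
for $\kappa$ and for each of its pieces.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $V_i$ be the sum of the irreducible components $W$ of $V$ on which the simple factor $\mathfrak g_i$ acts non-trivially. If $T_k^i\ne0$, then $T_k=T_k^0+T_k^i$ on $V_i$. On each $W\subset V_i$ the operator $T_k^i$ has exactly two eigenvalues, which differ by one.}

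\smallskip\noindent\emph{Proof.} The space $W$ is a tensor product of irreducible representations of the simple factors, and $T_k^0$ is a constant on it. The eigenvalues of $T_k$ are all the sums of eigenvalues of its components. Two non-constant components would give at least three eigenvalues, whereas only $\pm\frac12$ occur. Now $T_k^i$ is non-zero and traceless on $W$, hence non-constant. The components in the other simple factors are therefore constant and traceless, so they vanish. $\Box$

\medskip
By permutation symmetry the set $\{k:T_k^i\neq0\}$ is empty, $\{4,5\}$, $\{1,2,3\}$ or $\{1,\dots,5\}$. In the first two cases $\kappa^i_{12}=\kappa^i_{14}=0$. We call $\mathfrak g_i$ a \emph{colour factor} in the third case and a \emph{unified factor} in the fourth.

\medskip\noindent\textbf{Lemma 2.} \emph{For a colour or unified factor, $V_i$ contains both quark doublets and antiquark singlets.}

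\smallskip\noindent\emph{Proof.} Let $n_q,n_u,n_d,n_l$ be the multiplicities of $q,u^c,d^c,l$ in $V_i$. Since $T_c^0=0$, the operator $T_c^i$ equals $T_c$ on $V_i$, and it vanishes elsewhere. The anomaly condition ${\rm Tr}_V(T_c^i)^2X=0$ gives $2n_q=n_u+n_d$.

Suppose $n_q=0$. Then $V_i$ is colourless, so $\sigma_1=\sigma_2=\sigma_3=\sigma_4\sigma_5$ on it. For a colour factor $\sigma_4\sigma_5$ commutes with $\mathfrak g_i$, hence so does $T_1$, contradicting $T_1^i\neq0$. For a unified factor ${\rm Tr}_V(T_L^i)^2X=0$ gives $n_l=n_q=0$. Only $e^c$ and $\nu^c$ remain, and on them $T_1$ is constant, again a contradiction. $\Box$

\medskip\noindent\textbf{Lemma 3.} \emph{A colour factor has $\kappa^i_{14}=0$. If some $Q$ with $s\ne0$ is embedded, then also $\kappa^i_{12}=0$, and $X$ is traceless on every $W\subset V_i$.}

\smallskip\noindent\emph{Proof.} The first claim follows from $T_4^i=0$. On $W\subset V_i$ the operators $\sigma_1\sigma_2\sigma_3$ and $\sigma_4\sigma_5$ act on different tensor factors, and their product is one. Both must therefore equal a constant $\epsilon=\pm1$.

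Denote the normalised trace on $W$ by $\langle\cdot\rangle$, and set $u=\langle\sigma_{1,2,3}\rangle=\langle X\rangle$. By Lemma 1, $|u|<1$ and $T^i_k=(\sigma_k-u)/2$ for $k\le3$. Using $\sigma_1\sigma_2=\epsilon\sigma_3$ we get
\begin{equation}
4\,\langle T_1^iT_2^i\rangle=u\,(\epsilon-u).
\end{equation}
The left-hand side is a positive multiple of the Killing form of $T_1^i$ and $T_2^i$. So if $u=0$ on one component of $V_i$, then $\kappa^i_{12}=0$ and $u=0$ on all of them.

By Lemma 2 some component contains $q$. There $\epsilon=-1$, so $R=0$, and $0=\langle Q\rangle=su/2$. $\Box$

\medskip
For unified factors we need a classical list \cite{Serre,Deligne}. Suppose that an element $T$ of a simple Lie algebra has exactly two eigenvalues, differing by one, in an irreducible representation. Then, up to automorphisms, one of the following holds:
\begin{itemize}
\item[(a)] the algebra is $su(N)$ and the representation is $N$ or $\overline N$;
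\item[(b)] the algebra is $su(N)$, the representation is the exterior power $\wedge^j$ with $2\le j\le N-2$, and $T=\pm({\rm diag}(1,0,\dots,0)-1/N)$;
\item[(c)] the algebra is $so(N)$, the representation is a spinor, and $T$ is the unit generator of rotations in one plane;
\item[(d)] the algebra is $sp(2N)$ or $so(2N)$ and the representation is the defining one.
\end{itemize}
Only $su(N)$, which includes $so(6)$, and the spinors of $so(4m+2)$ with $m\geq2$ give entries that are not self-conjugate.

\medskip\noindent\textbf{Lemma 4.} \emph{A unified factor is of one of two kinds.}
\begin{itemize}
\item[(i)] \emph{It has $\kappa^i_{kl}\propto\delta_{kl}$, and all $T_k^0$ vanish on $V_i$.}
\item[(ii)] \emph{It is $su(5)$, with $\kappa^i_{kl}\propto\delta_{kl}-\gamma_k\gamma_l/5$, where $\gamma=\pm(1,1,1,\eta,\eta)$ and $\eta=\pm1$. On some $W\subset V_i$ the vector $(T_k^0)$ is a non-zero multiple of $\gamma$.}
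\end{itemize}

\noindent\emph{Proof.} On $V_i$ the algebra $su(3)\oplus su(2)$ acts through $\mathfrak g_i$. The space $V_i$ contains $(3,2)$ but not $(\bar3,2)$, so it is not self-conjugate under $\mathfrak g_i$. It cannot consist only of copies of $N$ and $\overline N$ of $su(N)$, because the cubic anomaly would make their numbers equal. Thus some component $W$ is of type (b), or of type (c) with algebra $so(4m+2)$. By Lemma 2, no relation $\sigma_k=\pm\sigma_l$ with $k\neq l$ holds on the whole of $V_i$.

Choose a Cartan subalgebra of $\mathfrak g_i$ that contains the five $T^i_k$. In case (c) each $T_k^i$ rotates one coordinate plane. Its spectrum is symmetric about zero, so $T_k^0=0$ on $V_i$. The five planes are distinct because $\sigma_k\neq\pm\sigma_l$. This gives (i).

In case (b) all components of $V_i$ are exterior powers. On them $\sigma_k=\gamma_k(2n_k-1)$, where $\gamma_k=\pm1$ and $n_k$ is the occupation number of one of the $N$ indices. The five indices are again distinct. Since $\sigma_1\cdots\sigma_5=1$, the parity of $\sum_kn_k$ is fixed on $W$. If $N>5$, moving one occupied index from inside the five to outside would change this parity. Hence $N=5$.

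Now $T_k^i=\gamma_k(n_k-j/5)$, which gives the stated $\kappa^i$, and $T_k^0=\gamma_k(j/5-1/2)\neq0$. Finally $T_c^0=T_L^0=0$ and permutation symmetry imply $\gamma_1=\gamma_2=\gamma_3$ and $\gamma_4=\gamma_5$. $\Box$

\medskip\noindent\emph{Proof of Theorem 1.} We show that eq.~(\ref{cross}) vanishes for each piece of $\kappa$. For $\kappa^0$ this follows from $Q^0=T_c^0=0$. For colour factors it follows from Lemma 3, and for unified factors of kind (i) from Lemma 4. For kind (ii), $Q^0=0$ requires $s-\eta p=0$, and $s\kappa^i_{12}-p\kappa^i_{14}$ is proportional to $s-\eta p$. This proves eq.~(\ref{rule}).

Now let $Q$ not be proportional to $Y$, $R$ or $Y'$, so that $s\ne0$ and $s\neq\pm p$. There is then no factor of kind (ii), and every simple factor has $\kappa^i_{12}=\kappa^i_{14}=0$. Also, $X$ is traceless on each $W$ on which a colour or unified factor acts.

On any remaining $W$ the operators $T_{1,2,3}$ are constant, so $W$ is colourless and $X=\pm1$ on it. If $X=-1$, then $W$ consists of lepton doublets and $Q=-s/2$ is not traceless, which is impossible. So all the remaining components have $X=1$. Since ${\rm Tr}_VX=0$, there are none.

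Hence $X^0$ acts as zero on $V$, and faithfulness gives $X^0=0$. Eq.~(\ref{cross}) then vanishes for $\kappa^0$ too, for all $p$ and $s$. $\Box$

\medskip
All four cases occur.
\begin{itemize}
\item The Pati--Salam algebra realises every positive $\kappa$ that obeys eq.~(\ref{rule}) for all $Q$.
\item The left-right algebra $su(3)\oplus su(2)_L\oplus su(2)_R\oplus u(1)_X$ realises every positive $\kappa$ that obeys it for $Q=R$.
\item For $Q=Y$ or $Y'$, let ordinary or flipped $su(5)\oplus u(1)$ act on one family, and Pati--Salam on the others. This adds $c(\delta_{kl}-\gamma_k\gamma_l/5)+z\gamma_k\gamma_l$ to a Pati--Salam form, with $c,z>0$ arbitrary. For $z\neq c/5$ only the relation for that $Q$ survives.
\end{itemize}
For $Q=Y$, increasing $z$ sends $g_1'$ to zero at fixed $\rho$ and fixed SM couplings. These statements concern the gauge sector. We do not construct scalar potentials or Yukawa couplings.

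One of the two conditions persists when new fermions share multiplets with the known ones.

\medskip\noindent\textbf{Theorem 2.} \emph{Enlarge $V$ by any number of vector-like pairs with the $\mathfrak h$ quantum numbers of $q,u^c,d^c,l,e^c$ or $\nu^c$. Let $\mathfrak g$ be a semisimple completion in which every factor acts on chiral matter, meaning that no $V_i$ is self-conjugate under $\mathfrak h$. Then $\kappa(R,X)=0$.}

\smallskip\noindent\emph{Proof.} We still have $\sigma_k^2=1$, so Lemma 1 holds. Only unified factors can contribute to $\kappa(R,X)=-2\kappa_{14}$. For such a factor $T_k=T_k^i$ on $V_i$, so $V_i$ is not self-conjugate under $\mathfrak g_i$.

This excludes $su(N)$. If only type (a) occurs, anomaly cancellation makes $V_i$ self-conjugate. If type (b) occurs, the eigenvalues $\pm\frac12$ of $T_1^i$ force every component to be $\wedge^{N/2}$, which is self-conjugate.

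We are left with type (c). Suppose $T^i_1$ and $T^i_4$ rotate the same plane. Permutation symmetry then gives $T_1=T_2=T_3=\pm T_4=\pm T_5$ on $V_i$. So $V_i$ contains just one species of singlet lepton and its conjugate, in equal numbers because ${\rm Tr}\,T_1=0$. This is self-conjugate, a contradiction. The planes are therefore distinct and $\kappa^i_{14}=0$. $\Box$

\medskip
Two examples show the limits of Theorem 2.
\begin{itemize}
\item The second condition can fail. Take $su(6)\oplus su(2)\oplus su(2)$ acting on $(6,2,1)+(\bar6,1,2)$, with $X={\rm diag}(\frac13,\frac13,\frac13,-1,-1,1)$. Then $g_3^2\kappa(X,X)=20/3$ instead of $8/3$.
\item Exotic charges cannot be admitted. Take $su(4)\oplus sp(4)\oplus sp(4)$ acting on $(4,4,1)+(\bar4,1,4)$. Let each symplectic $4$ contain the Pati--Salam doublet and two singlets with $(R,X)=\pm(\frac12,1)$. The new fermions are vector-like, but $\kappa(R,X)>0$.
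\end{itemize}

\section{The high energy behaviour}
\label{sec-2}
Set $M=M_{Z'}$ and $L=\ln(\Lambda/M)$. At one loop $\kappa(M)=\kappa(\Lambda)+bL/8\pi^2$. The coefficients for the four entries of eq.~(\ref{dict}) are $b=41/6,\ 16/3,\ 12$ \cite{SVZ} and $-7$. With all couplings evaluated at $M$, define $r=g_1^2/g_3^2$ and $\ell=g_1^2L/8\pi^2$. Eq.~(\ref{rule}) becomes
\begin{eqnarray}
Q=Y:&&\rho=\tfrac43\,r+\tfrac{44}{3}\,\ell,\label{eqY}\\
Q=R:&&w=2\rho-\rho^2+\tfrac43\,\ell,\label{eqR}\\
Q=Y':&&w=\rho-\rho^2+\tfrac43\,r+16\,\ell.\label{eqF}
\end{eqnarray}
Any two of these relations imply the third. By Theorem 1, at least one holds as soon as any Abelian generator is embedded, and all hold in a semisimple completion. Eliminating $\ell$ then gives $w=\frac{23}{11}\rho-\rho^2-\frac4{33}r$, which is eq.~(\ref{hyp}).

For numerical values we take $M=5$ TeV and $\Lambda\le10^{19}$ GeV. Evolving the $M_Z$ values of \cite{Antusch} gives $g_1^{-2}\simeq7.48$, $g_2^{-2}\simeq2.52$ and $g_3^{-2}\simeq1.045$. Thus $r=0.140$ and $\ell=0.00169\,L<0.06$. There are three consequences.
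\begin{itemize}
\item If hypercharge is embedded, then $-\tilde g/g_1'=0.186+0.0248\,L$. This excludes, at the scale $M$, the pure $B-L$ ($\rho=0$), $U(1)_R$ ($\rho=2$) and sequential ($g_1'=0$) directions of \cite{source}. The $U(1)_\chi$ direction ($\rho=4/5$) requires $\Lambda\simeq3\times10^{14}$ GeV.
\item If $R$ is embedded, or under the hypotheses of Theorem 2 with the new fermions at $\Lambda$, then $w\le1+\frac43\ell$. Hence $g_1'\gtrsim0.35$.
\item If $Y'$ is embedded, then $w\le\frac14+\frac43r+16\ell$. Hence $g_1'\gtrsim0.31$.
\end{itemize}
A weakly coupled minimal $Z'$ is therefore possible only if no Abelian generator other than hypercharge is embedded at $\Lambda$.

Table~\ref{tab-1} lists points on the hyperbola. The whole arc with $M<\Lambda\le10^{19}$ GeV is realised with perturbative gauge couplings, because $g_1^2(M)\,\kappa(R,R)|_\Lambda=1-\frac23r-\frac{23}2\ell>0.2$.

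\begin{table}[h]
\centering
\caption{One-loop predictions common to all semisimple completions, for $M_{Z'}=5$ TeV. The branching ratios assume $m_{\nu_h}\ll M_{Z'}$. The factor $f$ is defined in sec.~\ref{sec-3}.}
\label{tab-1}
\begin{tabular}{ccccccc}
\hline
$\Lambda$ [GeV] & $\rho$ & $g_1'$ & $\tilde g$ & BR$(\nu_h\nu_h)$ & BR$(e^+e^-)$ & $f$\\
\hline
$10^{6}$ & 0.32 & 0.49 & $-0.16$ & 25.1\% & 9.8\% & 2.0\\
$10^{10}$ & 0.55 & 0.40 & $-0.22$ & 29.1\% & 7.1\% & 1.06\\
$10^{13}$ & 0.72 & 0.37 & $-0.27$ & 30.6\% & 5.0\% & 0.71\\
$10^{16}$ & 0.89 & 0.36 & $-0.32$ & 30.4\% & 3.2\% & 0.55\\
$10^{19}$ & 1.06 & 0.35 & $-0.37$ & 28.4\% & 2.1\% & 0.41\\
\hline
\end{tabular}
\end{table}

The independence of the group persists with two-loop running and one-loop matching, the order used in \cite{source}, if the heavy states have a common mass $\Lambda$. In the $\overline{\rm MS}$ scheme the matching then says that $\kappa(\xi,\zeta)-{\rm Tr}_{\rm adj}(\xi\zeta)/48\pi^2$ is continuous, the trace being over the gauge algebra on each side \cite{WH}. Above $\Lambda$ this is an invariant form on $\mathfrak g$, so Theorem 1 applies to it. The only change in eq.~(\ref{rule}) is $g_3^{-2}\to g_3^{-2}-1/16\pi^2$.

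The two-loop running replaces $b$ by $b+c/16\pi^2$, where \cite{MV,FMS}
\begin{eqnarray}
c(\xi,\zeta)&=&{\textstyle\sum_{\rm Weyl}}\,\xi\zeta\,(2C-y_F)+4{\textstyle\sum_{\rm scalars}}\,\xi\zeta\, C\qquad(\xi,\zeta\ {\rm Abelian}),\nonumber\\
c(T_c,T_c)&=&-26g_3^2+\tfrac92g_2^2+3(2a_q+a_u+a_d)-2y_t^2 .
\end{eqnarray}
Here $a=g_1^2Y^2+(\tilde gY+g_1'X)^2$ and $C=g_3^2C_3+g_2^2C_2+a$, with $C_{3,2}$ the quadratic Casimirs. The Yukawa term $y_F$ equals $y_t^2$, $2y_t^2$ and $4Y_N^2$ for the third $q$, for $t^c$ and for $\nu^c$. The combinations $c_Y=c(Y,X)-\frac43c(T_c,T_c)$ and $c_R=c(R,X)$ are
\begin{eqnarray}
c_Y&=&40g_3^2+y_t^2+\tfrac{20}3(g_1^2+\tilde g^2)+\tfrac{56}3\tilde gg_1'+\tfrac{32}3g_1'^2,\nonumber\\
c_R&=&4(g_1^2+\tilde g^2+2\tilde gg_1')-32g_1'^2-y_t^2+2\,{\rm Tr}\,Y_N^2 .
\end{eqnarray}
The right-hand sides of eqs.~(\ref{eqY}) and (\ref{eqR}) then receive the corrections
\begin{equation}
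\delta_Y=\frac{g_1^2}{8\pi^2}\left(\int_M^\Lambda\frac{c_Y\,d\ln\mu}{16\pi^2}-\frac23\right),\qquad
\delta_R=-\frac{g_1^2}{4\pi^2}\int_M^\Lambda\frac{c_R\,d\ln\mu}{16\pi^2}.
\end{equation}
For $\Lambda=10^{16}$ GeV the dominant integrals are $\int g_3^2\,d\ln\mu=\frac{8\pi^2}{7}\ln[g_3^2(M)/g_3^2(\Lambda)]\simeq13.8$ and $\int g_1'^2\,d\ln\mu\simeq4.5$. They give $\delta_Y\simeq0.005$ and $\delta_R\simeq0.003$, which move $\tilde g$ and $g_1'$ by less than 1\%.

Split thresholds do depend on the model. A complex scalar multiplet of mass $m$ adds
\begin{equation}
\delta_Y=\frac{g_1^2}{24\pi^2}\,{\rm Tr}\left(YX-\tfrac43T_c^2\right)\ln\frac\Lambda m,\qquad
\delta_R=-\frac{g_1^2}{12\pi^2}\,{\rm Tr}(RX)\,\ln\frac\Lambda m .
\end{equation}
These are multiplied by $2$ for a Weyl fermion and by $-21$ for a complex massive vector. The prefactors are of order $10^{-3}$, but large split multiplets can matter. So can higher-dimensional operators when $\Lambda$ is near the Planck scale. Extra Higgs doublets drop out of both relations. SM singlets of any $B-L$ and complete $SU(5)$ multiplets drop out of eq.~(\ref{eqY}), which therefore does not depend on which singlets break the $U(1)'$.

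We now turn to the vacuum. It is known that a $Z'$ coupled to the Higgs doublet improves its stability \cite{DKL,long}. In a semisimple completion this effect cannot be switched off, since $\tilde g$ is fixed. We use the one-loop equations \cite{BMP} and neglect all Yukawa couplings other than $y_t$ and $Y_N$. At $M$ we assume $\lambda_2>0$, $\lambda_3\ge0$ (that is $\alpha\geq0$), $\lambda_1\ge\lambda_{\rm SM}$ and $m_{\nu_h}\le M/2$. A dot denotes $16\pi^2\,d/d\ln\mu$.

First, the ratio $\tau=\max Y_N^2/g_1'^2$ starts at or below $\frac12$ and obeys
\begin{equation}
\dot\tau\le\tau g_1'^2\left[20\tau-12-2\left(12-\tfrac{32}3\rho+\tfrac{41}6\rho^2\right)\right].
\end{equation}
The bracket is negative for $\tau\le\frac12$, so $\tau$ never exceeds $\frac12$. At $\lambda_2=0$ we then have $\dot\lambda_2\ge96g_1'^4-16\,{\rm Tr}\,Y_N^4\geq84g_1'^4>0$. At $\lambda_3=0$ we have $\dot\lambda_3=12\tilde g^2g_1'^2>0$. Neither coupling can turn negative, so stability depends only on the sign of $\lambda_1$.

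Second, $g_{1,2,3}$ run as in the SM, and the $Z'$ adds a negative term to $\dot y_t$, so $y_t\le y_{\rm SM}$. The difference $\Delta=\lambda_1-\lambda_{\rm SM}$ satisfies
\begin{eqnarray}
\dot\Delta&=&\left[24(\lambda_1+\lambda_{\rm SM})+12y_t^2-9g_2^2-3g_1^2-3\tilde g^2\right]\Delta+\lambda_3^2\nonumber\\
&&+\tfrac38\tilde g^2\left(2g_2^2+2g_1^2+\tilde g^2-8\lambda_{\rm SM}\right)+6\left(y_{\rm SM}^2-y_t^2\right)\left(y_{\rm SM}^2+y_t^2-2\lambda_{\rm SM}\right).
\end{eqnarray}
Above 5 TeV the SM trajectory has $4\lambda_{\rm SM}<g_1^2+g_2^2$ and $2\lambda_{\rm SM}<y^2_{\rm SM}$ \cite{Buttazzo}. The inhomogeneous term is thus positive, and $\Delta>0$ above $M$ as long as the couplings are finite. At this order the potential cannot become unstable earlier than in the SM.

The size of the effect can be estimated from the pure gauge term. For $\Lambda=10^{16}$ GeV the quantity $\tilde g^2(2g_2^2+2g_1^2+\tilde g^2)$ equals $0.117$, $0.141$ and $0.199$ at $\mu=M$, $\sqrt{M\Lambda}$ and $\Lambda$. Simpson's rule gives $\Delta(\Lambda)\approx0.010$. This is only a leading-logarithm estimate, and it is about as large as the SM deficit, $\lambda_{\rm SM}\approx-0.01$ \cite{Buttazzo}. Absolute stability at $\alpha=0$ therefore depends on the precise top mass, and we do not claim it.

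\section{The LHC phenomenology}
\label{sec-3}
The $Z'$ couples to $g_1'(X-\rho Y)$. We neglect SM masses and the scalar mixing, and treat the $W^+W^-$ and $ZH_1$ channels with the equivalence theorem. The tree-level width is $\Gamma=g_1'^2MD/24\pi$, with
\begin{equation}
D=13-16\rho+\tfrac{41}4\rho^2+{\textstyle\sum_{\nu_h}}\beta^3,\qquad\beta^2=1-4m_{\nu_h}^2/M^2 .
\end{equation}
The sum runs over the open heavy neutrino channels. Each charged lepton contributes $D_e=2-3\rho+\frac54\rho^2$ to $D$, and each of the two bosonic channels contributes $\rho^2/8$.

For three light $\nu_h$ the Branching Ratio (BR) into heavy neutrinos is $3/D$. Its maximum over the whole $(\tilde g,g_1')$ plane is $123/400=30.75\%$, reached at $\rho=32/41$. At $\rho=0$ it is $3/16$, so the value of about 30\% quoted in \cite{source} for pure $B-L$ belongs instead to $\rho\simeq0.8$. The enhancement of this channel for suitably chosen charges was noted in \cite{DOR}. Here the charges follow from the embedding. Since $D$ is convex in $\rho$, table~\ref{tab-1} shows that every semisimple completion with $10^{10}\le\Lambda/{\rm GeV}\le10^{19}$ has
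\begin{equation}
28\%<{\rm BR}(Z'\to\nu_h\nu_h)\le30.75\%\qquad(m_{\nu_h}\ll M).
\end{equation}
For $\Lambda=10^{16}$ GeV there are about nine heavy neutrino pairs for each $e^+e^-$ pair.

The di-lepton rate can no longer be reduced by lowering the couplings. At leading order and for a narrow resonance it is a positive linear combination of two coefficients \cite{Carena}, which here are
\begin{equation}
c_u=g_1'^2\,\frac{8-20\rho+17\rho^2}{36}\,\frac{D_e}{D},\qquad c_d=g_1'^2\,\frac{8+4\rho+5\rho^2}{36}\,\frac{D_e}D .
\end{equation}
The $Z'_\chi$ benchmark has $\rho=4/5$, $g_1'^2=0.133$ and decays only to SM fermions. It gives $c_u^\chi=6.4\times10^{-4}$ and $c_d^\chi=3.2\times10^{-3}$. For any parton densities, the predicted rate is at least $f=\min(c_u/c_u^\chi,c_d/c_d^\chi)$ times that of the benchmark. Table~\ref{tab-1} gives $f$ for light $\nu_h$, and heavier ones increase it.

ATLAS excludes the benchmark up to 4.8 TeV \cite{ATLAS}. Any mass at which the limit lies below $f$ times the benchmark rate is excluded for all semisimple completions with that $\Lambda$. This covers the masses of 2 to 3 TeV studied in \cite{source}.

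Finally, a discovery would measure the embedding scale. The ratio
\begin{equation}
\frac{\Gamma(Z'\to W^+W^-)}{\Gamma(Z'\to e^+e^-)}=\frac{\rho^2}{16-24\rho+10\rho^2}
\end{equation}
increases monotonically for $0<\rho<4/3$, and depends on neither $g_1'$ nor $m_{\nu_h}$. Whenever hypercharge is embedded, eq.~(\ref{eqY}) converts it into $\Lambda$, one decade corresponding to a shift of $0.057$ in $\rho$. A measurement of the total rate then tests eq.~(\ref{hyp}), and with it all semisimple completions at once.

\end{document}
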